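\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\U{\mathbf{U}}
\def\PSL{\mathrm{PSL}}
\def\SL{\mathrm{SL}}
\def\Sz{\mathrm{Sz}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\uu{\mathfrak{u}}
\def\one{\mathbf{1}}
\def\Wbar{\overline{W}}
\def\wh{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Group actions on contractible $2$-complexes]{Group actions on contractible $2$-complexes\\ and the transcendence of $\pi$}
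\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sadofschi Costa, completed with Piterman, that a finite group acting on a finite contractible $2$-complex fixes a point. As in their work, we show that a finite acyclic $2$-complex with a fixed point free action has a fundamental group with a nontrivial unitary representation. Their case by case computation of a mapping degree is replaced by a single integral: if the degree were nonzero, then $\pi$ would be algebraic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite group acting on a tree fixes a point \cite{Serre}, whereas a construction of Floyd and Richardson \cite{FR} lets $A_5$ act on a finite contractible $3$-complex without fixing any. Casacuberta and Dicks \cite{CD} conjectured that contractible $2$-complexes behave like trees, and Aschbacher and Segev \cite{AS} asked the same for finite complexes. The finite case was settled by Sadofschi Costa \cite{part1}, with one family of groups treated in a second article by Piterman and Sadofschi Costa \cite{part2}. Our purpose is to give a short proof of their theorem.

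\begin{maintheorem}\label{thmA}
Let $G$ be a finite group and $X$ a finite acyclic $2$-dimensional $G$-complex with $X^G=\varnothing$. Then there is a nontrivial homomorphism $\pi_1(X)\to\U(m)$ for some $m$. In particular, a finite group acting on a finite contractible $2$-complex has a fixed point.
\end{maintheorem}

Solvable groups were dealt with in \cite{CD,Segev}, and many other groups in \cite{AS}. Oliver and Segev \cite{OS} then used the classification of the finite simple groups to determine which groups act without fixed points on acyclic $2$-complexes. The simple ones are certain groups $\PSL_2(q)$ and the Suzuki groups. Like \cite{part1,part2}, we start from this result. What remains is to understand the fundamental groups of all the acyclic complexes on which these groups act.

We do so by means of a numerical criterion that holds for every finite group. Given a representation $\rho\colon G\to\U(m)$ and a subgroup $K\le G$, let $r(K)$ be the number of irreducible summands of $\rho|_K$, counted with multiplicity. For a finite $G$-complex $X$ put
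\[
\chi_\rho(X)=\sum_{\sigma}(-1)^{\dim\sigma}\,r(G_\sigma),
\]
where $\sigma$ runs over representatives of the orbits of cells.

\begin{maintheorem}\label{thmB}
Let $G$ be a finite group, $X$ a finite acyclic $2$-dimensional $G$-complex and $\rho\colon G\to\U(m)$ a representation. Suppose that
\begin{enumerate}
\item[(a)] the stabilizer of some vertex $v_0$ acts irreducibly on $\C^m$, and
\item[(b)] the stabilizer of each $2$-cell acts on $\C^m$ by scalars.
\end{enumerate}
If $\chi_\rho(X)\neq1$, then there is a nontrivial homomorphism $\pi_1(X)\to\U(m)$.
\end{maintheorem}

For example, take the Oliver--Segev complex of $A_5=\PSL_2(4)$ and an irreducible representation $\rho$ of degree $3$. Then $\chi_\rho=(1+2+2)-(3+3+3)+3=-1$. The count for the other groups is just as quick.

To prove Theorem~\ref{thmB} we consider equivariant unitary connections on the $1$-skeleton of $X$, modulo based gauge transformations. They form a closed manifold, and holonomy around the $2$-cells maps it to a product of unitary groups of the same dimension. If every homomorphism $\pi_1(X)\to\U(m)$ is trivial, this map has degree $\pm1$. On the other hand, the map is given by polynomials with algebraic coefficients. Computing its degree by integration shows that it is an algebraic multiple of $\pi^{(1-\chi_\rho(X))/2}$. Hence $\chi_\rho(X)=1$.

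The framework is that of Sadofschi Costa \cite{A5,part1}, who was inspired by Howie \cite{Howie}. From \cite{part1} we take the reduction to free $2$-cells, the idea of playing a single regular solution against a degree, the use of a representation that is irreducible on a Borel subgroup, and the final appeal to the Gerstenhaber--Rothaus theorem. The passage to $\SL_2(q)$ comes from \cite{part2}. We prove everything we need from these articles. The new step is the treatment of the degree. In \cite{part1,part2} it is shown to vanish family by family, using presentations of group extensions, the incidence structure of the Oliver--Segev graphs, equivariant homotopies and matrix computations in centralizers. None of this is needed here.

Obstructions to polynomial maps of nonzero degree are not new: Loday \cite{Loday} proved that polynomial maps from the $n$-torus to $S^n$ are null-homotopic for $n\ge2$. Our Proposition~\ref{degree} is an elementary version of the principle that algebraic maps respect the weights of Deligne's mixed Hodge theory \cite{Deligne}. That principle suggested the argument, but no Hodge theory is used.

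\section{The Oliver--Segev classification}

Throughout, $G$ is a finite group. A \emph{$G$-complex} is a $G$-CW complex, so an element that preserves a cell fixes it pointwise, and fixed point sets are subcomplexes. A simplicial action has this property after barycentric subdivision. \emph{Acyclic} refers to reduced integral homology, and \emph{$2$-dimensional} means of dimension at most $2$. We write $C_n$ and $D_n$ for the cyclic and dihedral groups of order $n$.

We use three results from \cite{OS}. The first goes back to Segev \cite{Segev}.

\begin{theorem}[{\cite[Theorem 4.1]{OS}}]\label{fixed}
If $X$ is an acyclic $2$-dimensional $G$-complex and $K\le G$, then $X^K$ is empty or acyclic. It is acyclic when $K$ is solvable.
\end{theorem}

The second is stated in \cite{OS} for \emph{essential} actions. A fixed point free action of a simple group on an acyclic complex is automatically essential, and this is the only case we need.

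\begin{theorem}[{\cite[Theorem A]{OS}}]\label{classification}
Let a simple group $G$ act without fixed points on an acyclic $2$-dimensional $G$-complex. Then $G$ is one of the groups in Table~\ref{table}, and all stabilizers of the action are solvable.
\end{theorem}

\begin{proposition}[{\cite[Examples 3.4, 3.5 and 3.7]{OS}}]\label{model}
For each group $G$ in Table~\ref{table} there is a finite acyclic $2$-dimensional $G$-complex $Y$ with exactly one orbit of $2$-cells, which is free, and with orbits of vertices and edges as listed. Here $B$ is a Borel subgroup, that is, the normalizer of a Sylow subgroup for the prime dividing $q$.
\end{proposition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$G$ & Vertex stabilizers & Edge stabilizers\\
\hline
$\PSL_2(q)$, $q=2^k\ge4$ & $B$, $D_{2(q-1)}$, $D_{2(q+1)}$ & $C_{q-1}$, $C_2$, $C_2$\\
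\hline
$\PSL_2(q)$, $5\le q\equiv\pm3 \pmod 8$ & $B$, $D_{q-1}$, $D_{q+1}$, $A_4$ & $C_{(q-1)/2}$, $C_2^2$, $C_3$, $C_2$\\
\hline
$\Sz(q)$, $q=2^{2k+1}\ge8$ & $B$, $D_{2(q-1)}$, $C_{q\pm\sqrt{2q}+1}\rtimes C_4$ & $C_{q-1}$, $C_4$, $C_4$, $C_2$\\
\hline
\end{tabular}
\medskip
\caption{The orbits of vertices and edges of $Y$. Both signs occur in the last row.}
\label{table}
\end{table}

We write $Z$ for the $1$-skeleton of $Y$. The stabilizers of its cells are nontrivial and solvable. If $K\ne1$ is solvable, then $Z^K=Y^K$ is a tree by Theorem~\ref{fixed}.

\section{A reduction to free cells}

The following is a variant of \cite[Theorem 3.8]{part1}, obtained here by a single pushout.

\begin{proposition}\label{reduction}
Let $G$ be simple and let $X$ be a finite acyclic $2$-dimensional $G$-complex with $X^G=\varnothing$. Then there are a finite acyclic $2$-dimensional $G$-complex $X'$, obtained from $Z$ by attaching free orbits of cells, and an epimorphism $\pi_1(X)\to\pi_1(X')$.
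\end{proposition}

\begin{proof}
Let $S=\bigcup_{K\ne1}X^K$, and let $K\ne1$ be a subgroup. By Theorems~\ref{fixed} and~\ref{classification}, if $K$ is solvable then $S^K=X^K$ is acyclic and $Z^K$ is a tree. Otherwise both are empty.

Since these trees are contractible, we can build a cellular $G$-map $a\colon S\to Z$ one orbit of cells at a time. In the same way we get a $G$-map $b\colon Z\to S$, because $Z$ is a graph and the nonempty sets $S^K$ are connected. Using the trees once more, $ab$ is homotopic to the identity of $Z$.

For any nontrivial subgroups $K_1,\dots,K_l$, the map $a\colon\bigcup_iS^{K_i}\to\bigcup_iZ^{K_i}$ is a homology equivalence. This is clear for $l=1$. It follows in general by induction and Mayer--Vietoris, since $S^K\cap S^{K'}=S^{\langle K,K'\rangle}$ and likewise for $Z$. Thus $a\colon S\to Z$ is a homology equivalence, and in particular $S$ is connected. As $ab\simeq\mathrm{id}$, the map $a$ is onto on fundamental groups.

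Let $X'=Z\cup_aX$. Its cells outside $Z$ are the cells of $X$ outside $S$, which are permuted freely. The map $(X,S)\to(X',Z)$ is an isomorphism on relative homology, so $X'$ is acyclic by the five lemma. By van Kampen's theorem, $\pi_1(X)\to\pi_1(X')$ is onto.
\end{proof}

\section{Polynomial maps between unitary groups}

Let $\Qbar\subset\C$ be the field of algebraic numbers. For a product of unitary groups $\cK=\U(n_1)\times\dots\times\U(n_s)$ we have $\dim\cK=\sum n_i^2$ and $\rk\cK=\sum n_i$. Put
\[
\nu(\cK)=\tfrac12(\dim\cK+\rk\cK)=\sum_i\tfrac12 n_i(n_i+1).
\]

We call a function $\cK\to\C$ \emph{polynomial} if it is a polynomial \emph{with coefficients in $\Qbar$} in the matrix entries and their complex conjugates. A map between two such groups is polynomial if its matrix entries are. Pointwise products and inverses of polynomial maps are polynomial. A complex differential form is polynomial if it is a sum of terms $f_0\,df_1\wedge\dots\wedge df_p$ with all $f_i$ polynomial. Wedge products of such forms, and their pullbacks by polynomial maps, are again polynomial.

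The \emph{Maurer--Cartan forms} of $\cK$ are the entries of the matrices $du\,u^{-1}$, one matrix for each factor. They are polynomial and right invariant, and they give a basis of each complexified cotangent space. Let $\omega_\cK$ be their wedge product, in some order. It is a nonzero constant multiple of an invariant volume form, so $\int_\cK\omega_\cK\ne0$.

\begin{lemma}\label{periods}
If $\omega$ is a polynomial form of top degree on $\cK$, then $\int_\cK\omega\in\Qbar\cdot\pi^{\nu(\cK)}$.
\end{lemma}

\begin{proof}
The identities $du=(du\,u^{-1})u$ and $d(u^*)=-u^*(du\,u^{-1})$ show that $\omega=f\omega_\cK$ with $f$ polynomial. So $\int_\cK\omega$ is the product of $\int_\cK\omega_\cK$ and the Haar mean of $f$. By Fubini's theorem it suffices to treat $\cK=\U(n)$ and a monomial $f$.

Give $\U(n)$ the invariant metric $\tr(xy^*)$. The Lie algebra has an orthonormal basis of matrices with algebraic entries, so $\omega_\cK$ is an algebraic multiple of the Riemannian volume form. The fibration $\U(n-1)\to\U(n)\to S^{2n-1}$ gives the classical formula
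\[
\vol\U(n)=\frac{(2\pi)^n}{(n-1)!}\vol\U(n-1)=\frac{(2\pi)^{n(n+1)/2}}{1!\,2!\cdots(n-1)!}.
\]

It remains to see that the mean of $f$ is algebraic. The monomial $f$ is an entry of the matrix $u^{\otimes a}\otimes\bar u^{\otimes b}$ for some $a,b\ge0$. The mean of this matrix is the orthogonal projection onto the invariant vectors. As $\U(n)$ is connected, these are the vectors killed by the complexified Lie algebra $\mathfrak{gl}_n(\C)$, whose matrix units act by integer matrices. Hence the space of invariants has a rational basis, and the projection has rational entries.
\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{degree}
Let $\cA,\cH,\cL,\cT$ be products of unitary groups with $\dim\cA=\dim\cH+\dim\cT$, and let $j\colon\cH\to\cL$ be an injective polynomial homomorphism. Suppose that $\cH$ acts smoothly on $\cA$, and that $W\colon\cA\to\cT$ and $\Phi\colon\cA\to\cL$ are polynomial maps with
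\begin{equation}\label{equivariance}
W(\alpha\cdot\tau)=W(\tau),\qquad \Phi(\alpha\cdot\tau)=j(\alpha)\Phi(\tau)\qquad(\alpha\in\cH,\ \tau\in\cA).
\end{equation}
Then $\cA/\cH$ is a closed connected orientable manifold of the same dimension as $\cT$. If the induced map $\Wbar\colon\cA/\cH\to\cT$ has nonzero degree, then $\rk\cA=\rk\cH+\rk\cT$.
\end{proposition}

\begin{proof}
The second identity in \eqref{equivariance} shows that the action is free. Since $\cH$ is compact and connected, $\cA\to\cA/\cH$ is a principal bundle over a closed connected orientable manifold.

As $j$ is an immersion, the pullbacks of the Maurer--Cartan forms of $\cL$ span the complexified cotangent spaces of $\cH$. So some wedge product $\eta$ of $\dim\cH$ of these forms has $j^*\eta\ne0$. The form $j^*\eta$ is polynomial, right invariant and of top degree, so $\int_\cH j^*\eta\neq0$.

Fix $\tau\in\cA$. The orbit map $\alpha\mapsto\alpha\cdot\tau$ followed by $\Phi$ equals $j$ followed by a right translation. Hence the orbit map pulls $\Phi^*\eta$ back to $j^*\eta$, and $\Phi^*\eta$ has the same integral $\int_\cH j^*\eta$ over every orbit. Integrating first along the orbits, we get
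\[
\int_\cA W^*\omega_\cT\wedge\Phi^*\eta
=\pm\int_{\cA/\cH}\Wbar^*\omega_\cT\cdot\int_\cH j^*\eta
=\pm\deg(\Wbar)\int_\cT\omega_\cT\cdot\int_\cH j^*\eta .
\]
By Lemma~\ref{periods}, the left side lies in $\Qbar\cdot\pi^{\nu(\cA)}$. If $\deg(\Wbar)\ne0$, the right side is a nonzero element of $\Qbar\cdot\pi^{\nu(\cT)+\nu(\cH)}$. Since $\pi$ is transcendental \cite{Lindemann}, it follows that $\nu(\cA)=\nu(\cH)+\nu(\cT)$. The dimensions add up by hypothesis, so the ranks do too.
\end{proof}

The groups to which we apply this are centralizers.

\begin{lemma}\label{centralizers}
Every complex representation of $G$ is equivalent to a representation $\rho\colon G\to\U(m)$ with algebraic entries. For such a $\rho$ and any $K\le G$, the centralizer of $\rho(K)$ in $\U(m)$ is the image of an injective polynomial homomorphism $\cK\to\U(m)$, where $\cK$ is a product of unitary groups of rank $r(K)$.
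\end{lemma}

\begin{proof}
Complex representations of finite groups, and their decompositions into irreducibles, are defined over $\Qbar$. This field is closed under conjugation and square roots, so averaging a Hermitian form and the Gram--Schmidt process can be carried out in it. This proves the first claim.

An isomorphism between irreducible unitary representations is a multiple of an isometry. So we also obtain an orthonormal basis of $\Qbar^m$ in which $\rho|_K=\bigoplus_iI_{n_i}\otimes\rho_i$, with the $\rho_i$ irreducible and pairwise inequivalent. By Schur's lemma, in this basis the centralizer consists of the matrices $\bigoplus_iu_i\otimes I$ with $u_i\in\U(n_i)$. Finally, $\sum n_i=r(K)$.
\end{proof}

\section{A moduli of equivariant connections}

In this section we prove Theorem~\ref{thmB}. Let $X$, $\rho$ and $v_0$ satisfy (a) and (b). We may assume that $\rho$ has algebraic entries. Let $G$ act on $\U(m)$ by conjugation through $\rho$. Orient the cells of $X$ invariantly, and write $s(e)$ and $t(e)$ for the source and target of an edge $e$. Choose sets $V\ni v_0$, $E$ and $F$ of representatives for the orbits of vertices, edges and $2$-cells. We consider four groups under pointwise multiplication:
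\begin{itemize}
\item $\cA$, the equivariant maps $\tau$ from the set of edges to $\U(m)$, called \emph{connections};
\item $\cL$, all maps from the set of vertices to $\U(m)$;
\item $\cH\le\cL$, the equivariant maps $\alpha$ with $\alpha(v_0)=\one$;
\item $\cT=\U(m)^F$.
\end{itemize}

Evaluation identifies $\cA$ with the product of the centralizers of the groups $\rho(G_e)$ for $e\in E$. It identifies $\cH$ with the product of the centralizers of the groups $\rho(G_v)$ for $v\in V\setminus\{v_0\}$. By Lemma~\ref{centralizers} we may regard $\cA$ and $\cH$ as products of unitary groups, in such a way that the inclusion $\cH\to\cL$ and all the maps $\tau\mapsto\tau(e)$ are polynomial. Since $r(G_{v_0})=1$ by (a), and $r(G_f)=m$ for $f\in F$ by (b), we have
\begin{equation}\label{ranks}
\rk\cH-\rk\cA+\rk\cT=\chi_\rho(X)-1.
\end{equation}

The group $\cH$ acts on $\cA$ by $(\alpha\cdot\tau)(e)=\alpha(s(e))\,\tau(e)\,\alpha(t(e))^{-1}$. The \emph{holonomy} of $\tau$ along an edge path $\gamma=e_1^{\varepsilon_1}\cdots e_k^{\varepsilon_k}$ is $\tau(\gamma)=\tau(e_1)^{\varepsilon_1}\cdots\tau(e_k)^{\varepsilon_k}$. If $\gamma$ goes from $v$ to $v'$, then $(\alpha\cdot\tau)(\gamma)=\alpha(v)\tau(\gamma)\alpha(v')^{-1}$.

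For each vertex $v$ choose an edge path $p_v$ from $v$ to $v_0$, with $p_{v_0}$ constant. For each $f\in F$ choose a closed edge path $\gamma_f$ at $v_0$ that is freely homotopic in $X^{(1)}$ to the attaching map of $f$. Define
\[
W\colon\cA\to\cT,\quad W(\tau)=(\tau(\gamma_f))_{f\in F},
\qquad\qquad
\Phi\colon\cA\to\cL,\quad \Phi(\tau)(v)=\tau(p_v).
\]
These maps are polynomial, and they satisfy \eqref{equivariance} because $\alpha(v_0)=\one$.

The next two lemmas correspond to Sections 8--9 and Proposition 5.5 of \cite{part1}.

\begin{lemma}\label{regular}
We have $\dim\cA=\dim\cH+\dim\cT$, and the differential of $W$ at $\one$ is onto.
\end{lemma}

\begin{proof}
Let $\uu$ be the Lie algebra of $\U(m)$, with $G$ acting by conjugation. Let $C^i$ be the space of equivariant cellular $i$-cochains of $X$ with values in $\uu$. Since $X$ is acyclic, and taking invariants is exact on real representations of $G$, the sequence
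\[
0\to\uu^G\to C^0\xrightarrow{\delta}C^1\xrightarrow{\delta}C^2\to0
\]
is exact. By (a) and Schur's lemma $\uu^{G_{v_0}}=\uu^G$, so $C^0=\uu^G\oplus T_\one\cH$. Clearly $C^1=T_\one\cA$. By (b), evaluation on $F$ identifies $C^2$ with $\uu^F=T_\one\cT$. This gives the equality of dimensions. By the product rule, $d_\one W$ sends $c\in C^1$ to its signed sums along the paths $\gamma_f$. These are the values $(\delta c)(f)$, so $d_\one W=\delta$ is onto.
\end{proof}

\begin{lemma}\label{unique}
If every homomorphism $\pi_1(X)\to\U(m)$ is trivial, then $W^{-1}(\one)$ is the $\cH$-orbit of $\one$.
\end{lemma}

\begin{proof}
The orbit is contained in $W^{-1}(\one)$ by \eqref{equivariance}. Conversely, let $W(\tau)=\one$. By equivariance, $\tau$ has trivial holonomy around every $2$-cell of $X$. So holonomy defines a homomorphism $\pi_1(X,v_0)\to\U(m)$, which must be trivial. Put $\alpha=\Phi(\tau)$. Then $\alpha(v_0)=\one$, and the loop $p_{s(e)}^{-1}\,e\,p_{t(e)}$ shows that
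\[
\tau(e)=\alpha(s(e))\,\alpha(t(e))^{-1}\qquad\text{for every edge }e.
\]
It remains to prove that $\alpha$ is equivariant, for then $\alpha\in\cH$ and $\tau=\alpha\cdot\one$.

The identity $\tau(ge)=\rho(g)\tau(e)\rho(g)^{-1}$ says that
\[
\rho'(g)=\alpha(gv)^{-1}\rho(g)\,\alpha(v)
\]
takes the same value at $v=s(e)$ and at $v=t(e)$. As $X$ is connected, $\rho'(g)$ does not depend on $v$. Computing $\rho'(h)$ at $v$ and $\rho'(g)$ at $hv$ gives $\rho'(g)\rho'(h)=\rho'(gh)$, so $\rho'$ is a representation.

By the Lefschetz fixed point theorem, each $g\in G$ fixes a vertex. Computing at that vertex, we see that $\rho'(g)$ is conjugate to $\rho(g)$. The two representations therefore have the same character, and $\rho'=P\rho P^{-1}$ for some matrix $P$. Computing at $v_0$ shows that they agree on $G_{v_0}$, so $P$ is scalar by (a). Hence $\rho'=\rho$, which means that $\alpha(gv)=\rho(g)\alpha(v)\rho(g)^{-1}$.
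\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that every homomorphism $\pi_1(X)\to\U(m)$ is trivial. By Lemmas~\ref{regular} and~\ref{unique}, Proposition~\ref{degree} applies, and $\one\in\cT$ is a regular value of $\Wbar$ with exactly one preimage. So $\deg(\Wbar)=\pm1$, and therefore $\rk\cA=\rk\cH+\rk\cT$. By \eqref{ranks}, $\chi_\rho(X)=1$.
\end{proof}

\section{Representations and ranks}

Let $G$ be a group in Table~\ref{table}. Put $\wh G=\SL_2(q)$ if $G=\PSL_2(q)$, and $\wh G=G$ if $G=\Sz(q)$. The kernel of $\wh G\to G$ is the center of $\wh G$, and it contains every proper normal subgroup. We write $\wh K$ for the preimage of $K\le G$, and we regard $G$-complexes as $\wh G$-complexes.

\begin{proposition}\label{representation}
There is a nontrivial representation $\rho\colon\wh G\to\U(m)$ whose restriction to $\wh B$ is irreducible.
\end{proposition}

\begin{proof}
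The group $\SL_2(q)$ has an irreducible representation $\rho$ of degree $m=q-1$ if $q$ is even, and of degree $m=(q-1)/2$ if $q$ is odd \cite[Theorems 38.1 and 38.2]{Dornhoff}. In both cases $m>1$ is the number of nonzero squares in $\F_q$. Take $\wh B$ to be the upper triangular group. Its unitriangular subgroup $Q\cong\F_q$ is not in the kernel of $\rho$, so $\rho|_Q$ contains a nontrivial linear character $\lambda$. The conjugates of $\lambda$ under the matrices $\diag(t,t^{-1})$ are the $m$ distinct characters $x\mapsto\lambda(t^2x)$. Thus $\C^m$ is the sum of $m$ lines on which $Q$ acts by distinct characters, and $\wh B$ permutes these lines transitively. Hence $\rho|_{\wh B}$ is irreducible.

For $G=\Sz(q)$ we use the following facts from \cite{Suzuki}. The subgroup $B$ is a Frobenius group with kernel of order $q^2$ and complement of order $q-1$. By \cite[Theorem 13]{Suzuki}, $G$ has an irreducible character of degree $m=(q-1)\sqrt{q/2}$ that has absolute value $\sqrt{q/2}$ on nontrivial $2$-elements and vanishes on nontrivial elements of order dividing $q-1$. Its restriction to $B$ has squared norm
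\[
\frac{(q-1)^2\,q/2+(q^2-1)\,q/2}{q^2(q-1)}=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{count}
For this representation, $\chi_\rho(Y)<1$.
\end{proposition}

\begin{proof}
Put $d(K)=m-r(\wh K)\ge0$ for $K\le G$. This function is invariant under conjugation, and $d(K)\le d(K')$ when $K\le K'$. If $K$ is cyclic, then $\wh K$ is abelian and $d(K)=0$. If $K$ is nonabelian, then so is $\rho(\wh K)$, because $\ker\rho$ is central, and hence $d(K)>0$.

In each row of Table~\ref{table} there are as many orbits of vertices as of edges. There is also one free orbit of $2$-cells, and $r(\wh B)=1$. Therefore
\[
\chi_\rho(Y)=1-\sum_{v\ne v_0}d(G_v)+\sum_{e}d(G_e),
\]
where the sums run over orbit representatives and $G_{v_0}=B$.

In the first and third rows, all edge stabilizers are cyclic and $D_{2(q-1)}$ is nonabelian, so $\chi_\rho(Y)<1$. In the second row, the only noncyclic edge stabilizer is $C_2^2$. Since $|G|=q(q^2-1)/2\equiv4\pmod 8$, it is a Sylow $2$-subgroup, and so it is conjugate into $A_4$. Thus $d(C_2^2)\le d(A_4)$, and $\chi_\rho(Y)\le1-d(D_{q+1})<1$.
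\end{proof}

\section{Fixed points on contractible $2$-complexes}

To pass from simple groups to arbitrary ones we use the following classical result.

\begin{theorem}[Gerstenhaber--Rothaus {\cite[Theorem 1]{GR}}]\label{GR}
Let $w_1,\dots,w_n$ be words in unknowns $x_1,\dots,x_n$ and elements of $\U(m)$. If the matrix whose $(i,j)$ entry is the exponent sum of $x_j$ in $w_i$ has nonzero determinant, then the system $w_1=\dots=w_n=\one$ has a solution in $\U(m)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose first that $G$ is simple, so that it appears in Table~\ref{table}. Let $X'$ be given by Proposition~\ref{reduction} and $\rho$ by Proposition~\ref{representation}. Both $X'$ and $Y$ are obtained from $Z$ by attaching free $G$-orbits of cells, and both have Euler characteristic $1$. So the alternating count of these free orbits is the same for both, and Proposition~\ref{count} gives $\chi_\rho(X')=\chi_\rho(Y)<1$.

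The action of $\wh G$ on $X'$ satisfies (a), since $Z$ has a vertex with stabilizer $\wh B$. It satisfies (b), since the stabilizer of each $2$-cell is the center of $\wh G$ and $\rho$ is irreducible. Theorem~\ref{thmB} now gives a nontrivial homomorphism $\pi_1(X')\to\U(m)$. Its composite with the epimorphism $\pi_1(X)\to\pi_1(X')$ is nontrivial as well.

In general, replace $G$ by a minimal subgroup without fixed points. Then $G\neq1$, and we may choose a maximal proper normal subgroup $N$. The subcomplex $X_0=X^N$ is nonempty by minimality, hence acyclic by Theorem~\ref{fixed}. The simple group $G/N$ acts on it without fixed points. By the first part there is a nontrivial homomorphism $\varphi\colon\pi_1(X_0)\to\U(m)$.

Extend a maximal tree of $X_0$ to a maximal tree $T$ of $X$. Then $\pi_1(X)$ is obtained from $\pi_1(X_0)$ by adjoining a generator for each edge outside $X_0\cup T$ and a relator for each $2$-cell outside $X_0$. The matrix of exponent sums represents the only differential in the cellular chain complex of the pair $(X,X_0\cup T)$. Both spaces are acyclic, so this matrix is square and invertible. Apply $\varphi$ to the coefficients of the relators. By Theorem~\ref{GR} the resulting system has a solution in $\U(m)$, which defines a homomorphism $\pi_1(X)\to\U(m)$ through which $\varphi$ factors. This homomorphism is nontrivial.

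In particular $X$ is not contractible, which proves the last assertion.
\end{proof}

\end{document}
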